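# A direct proof of the rationality criterion for Fano threefolds of degree 18

Claude

*Autonomous unpublished manuscript*

**Abstract.** A prime Fano threefold of degree 18 with a rational point, over a field of characteristic zero, is rational if and only if it contains a conic over that field. This is a theorem of Hassett–Tschinkel and of Kuznetsov–Prokhorov. We give a simpler proof. Any rational point, general or not, turns the threefold into a pencil of affine surfaces whose equation is linear in each variable, and we parametrize these by hand. For the converse we exhibit a Galois-invariant conic using only the complex intermediate Jacobian.

## 1. Introduction

Let $k$ be a field of characteristic zero. Throughout, $X$ is a smooth Fano threefold over $k$ whose geometric Picard group is generated by the anticanonical class $H$, with $H^3=18$. A *conic* is a geometrically connected curve of degree two, possibly reducible or nonreduced.

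**Theorem.** *Suppose $X(k)\neq\emptyset$. The following are equivalent:*

* (a) *$X$ is rational over $k$;*
* (b) *$X$ contains a conic defined over $k$;*
* (c) *$X$ carries a $1$-cycle defined over $k$ of degree prime to $3$.*

The equivalence of (a) and (b) is the main theorem of [HT], and condition (c) comes from a corollary there. Clearly (b) implies (c). We prove (c) ⇒ (a) in §§2–3 and (a) ⇒ (b) in §4.

### Previous proofs

I know of two.

Hassett and Tschinkel [HT] use Takeuchi's Sarkisov link at a general point [T] to obtain a fibration in sextic del Pezzo surfaces, and then apply Manin's results on such surfaces [Man]. To reach special points and conics, they use the moduli of triples (threefold, point, conic) and the Kontsevich–Tschinkel specialization theorem [KT], which rests on weak factorization.

Kuznetsov and Prokhorov [KP1] instead find a general rational point by first proving unirationality. This takes four separate constructions, according to the lines through the given point, together with results from the minimal model program. In [KP2] they also obtain the del Pezzo fibration by restricting a link of the $G_2$-fivefold. That is the closest precedent for §3.

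For (a) ⇒ (b), both proofs use the theory of intermediate Jacobians and their torsors over nonclosed fields [HT2, BW1, BW2].

### What is new

The statement is known. The proof is simpler in two ways.

1. **One computation gives the rationality construction for every point and every conic.** It rests on the identity $(\operatorname{ad}w)^2s=0$, for a long root vector $w$ and $s\perp w$. It needs no Sarkisov link, general position, moduli space, specialization theorem, unirationality theorem or theory of del Pezzo surfaces.
2. **The converse needs no intermediate Jacobian over $k$ and no torsors.** The idea is still that of Benoist–Wittenberg and Hassett–Tschinkel, but we replace their general theory by a short direct argument.

### What is quoted

Besides standard facts on $G_2$, recalled in §3, we use three general tools:

* Hironaka's resolution of rational maps.
* The Clemens–Griffiths argument over $\mathbb C$, recalled in §4.
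* The Lang–Nishimura lemma: if a smooth variety with a rational point maps rationally to a proper variety, the latter has a rational point.

We also use three descriptions of $X$ over an **algebraically closed** field of characteristic zero.

**(M)** Let $\mathfrak g$ be the simple Lie algebra of type $G_2$, and let $W\subset\mathbb P(\mathfrak g)=\mathbb P^{13}$ be the closed orbit of $\operatorname{Aut}\mathfrak g$. The anticanonical model of $X$ is a transversal section $W\cap\mathbb P^{11}$ ([M2, Thm. 2], [BKM, Thm. 1.1]). Every isomorphism between two such sections is induced by an automorphism of $\mathfrak g$ ([M1, Thm. 0.9], [DM, Prop. 4], and the Lefschetz principle).

**(I)** We have $h^{1,2}(X)=2$, and $X$ contains a line $\ell$. Let $D\subset\operatorname{Bl}_\ell X$ be the exceptional divisor. There is a flop $\operatorname{Bl}_\ell X\dashrightarrow\operatorname{Bl}_\Gamma Q$, where $Q$ is a smooth quadric threefold and $\Gamma$ is a smooth curve of genus two. The map to $Q$ is given by $|H-2D|$ (Iskovskikh; see [IP, Prop. 4.2.2, Thm. 4.3.3, §12.2]).

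**(C)** The Hilbert scheme of subschemes of $X$ with Hilbert polynomial $2n+1$ is an abelian surface, and its points are conics [KPS, Thm. 1.1.1, Lemma 2.1.1].

Both (I) and (C) are also quoted in [HT], and the proof of (C) already relies on Mukai's model. Of the three, the rationality construction uses only (M).

## 2. A lemma on multilinear surfaces

Let $E/K$ be a cubic extension of fields of characteristic zero, with norm $N$ and trace $\operatorname{Tr}$. View $E$ as affine $3$-space over $K$. Over $\bar K$, the three conjugates $z_1,z_2,z_3$ of $z\in E$ are coordinates on it. Put $z^\#=N(z)/z$, so that $z^\#$ has conjugates $z_2z_3,\ z_1z_3,\ z_1z_2$.

By Galois invariance, an equation over $K$ of degree at most one in each $z_i$ has the form
$$\alpha N(z)+\operatorname{Tr}(\beta z^\#)+\operatorname{Tr}(\gamma z)+\delta=0,\qquad \alpha,\delta\in K,\quad \beta,\gamma\in E.\tag{1}$$

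The next lemma is an elementary version of the classical criterion for sextic del Pezzo surfaces (cf. [Man]). It does not require smoothness.

**Lemma 1.** *Let $A$ be a geometrically integral surface given by (1). If its closure in $\mathbb P^3$ has a point over an extension $K_1/K$ of degree prime to $3$, then $A$ is rational over $K$.*

*Proof.* **Step 1: the case $\alpha=0$.** If $\beta=0$, then $A$ is a plane. Otherwise $A$ is a quadric. Its conic at infinity, $\operatorname{Tr}(\beta z^\#)=0$, is smooth and contains the point $(1:0:0)$ of degree three. So this conic has a $K$-point. That point is a smooth point of the quadric, which is therefore rational.

From now on we take $\alpha=1$.

**Step 2: it suffices to find a $K$-point of $A$.** Translate that point to the origin, so that $\delta=0$. The Cremona involution $z\mapsto1/z$ replaces $(\alpha,\beta,\gamma,\delta)$ by $(\delta,\gamma,\beta,\alpha)$. It is an isomorphism off the three conjugate planes $z_i=0$, none of which is $A$. So $A$ is birational to a surface covered by Step 1.

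**Step 3: finding a $K$-point.** Since $E\otimes K_1$ is a field, $N$ has no nontrivial zero over $K_1$. So the given $K_1$-point is not at infinity. We will use the following remark.

> If a scalar $c$ becomes a norm from the cubic extension after a base extension of degree $d$ prime to $3$, then $c$ is already a norm. Indeed, $c^d$ and $c^3$ are norms.

By a translation we may assume $\beta=0$. If $\gamma=0$, the equation is $N(z)=-\delta$, and the remark gives a $K$-point. Otherwise put $w=\gamma z$ and $n=N(\gamma)\ne0$. The equation becomes
$$P(w):=N(w)+n\operatorname{Tr}(w)+n\delta=0 .$$
Let $r,r'$ be the roots of $T^2+\delta T-n$. If $r=r'$, then $w=r$ is a $K$-point.

Suppose $r\neq r'$. Expanding the norms gives
$$r'N(w-r)-rN(w-r')=(r'-r)P(w).$$
So over $K'=K(r)$ the equation reads
$$N\Big(\frac{w-r}{w-r'}\Big)=\frac r{r'} .$$
It has a solution over a compositum $K'K_1$, whose degree over $K'$ is prime to $3$. By the remark, $r/r'=N(\zeta)$ for some $\zeta\in E\otimes K'$. Since $\zeta\neq1$, we get a $K'$-point $w=(r-\zeta r')/(1-\zeta)$.

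If this point is not defined over $K$, join it to its conjugate by a line. The line is defined over $K$. The restriction of $P$ to it has degree exactly three, because $N$ has no nontrivial zero over $K$. Its third root is a $K$-point of $A$. ∎

## 3. The rationality construction: (c) ⇒ (a)

### 3.1. The model over $k$

Write $\langle\ ,\ \rangle$ for the Killing form, and use it to view elements of $\mathfrak g$ as linear forms.

The variety $W$ is a smooth fivefold spanning $\mathbb P(\mathfrak g)$, and its points are the long root vectors up to scale. The geometric Picard groups of $W$ and $X$ are generated by the hyperplane class. Hence all their hyperplane sections are geometrically integral.

The tangent space at $w$ to the cone over $W$ is the $6$-dimensional space $[\mathfrak g,w]$. Therefore
$$\text{the hyperplane } s^\perp \text{ is tangent to } W \text{ at } [w]\iff [s,w]=0. \tag{2}$$

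The automorphism in (M) is unique. To see this, suppose $g\in\operatorname{Aut}\mathfrak g$ fixes $X_{\bar k}=W\cap\mathbb P(V)$ pointwise. Then $g$ acts on the $12$-dimensional space $V$ by a scalar $c$. For $[w]\in X_{\bar k}$, the space $[w,V]$ has dimension at least $4$, so it meets $V$ nontrivially. This gives $c^2=c$, so $c=1$. The fixed subalgebra of $g$ then has dimension at least $12$. Proper subalgebras of $\mathfrak g$ have dimension at most $9$, so $g=1$.

By uniqueness, the automorphisms comparing the embedding $X_{\bar k}\subset W$ with its Galois conjugates form a cocycle. After twisting $\mathfrak g$ by this cocycle, we may assume that $\mathfrak g$, $W$ and the embedding are defined over $k$. Thus
$$X=W\cap\mathbb P(\Lambda^\perp)$$
for a two-dimensional $k$-subspace $\Lambda\subset\mathfrak g$.

### 3.2. Coordinates

Let $[e]\in X(k)$ be any rational point. By Jacobson–Morozov, $e$ belongs to an $\mathfrak{sl}_2$-triple $(e,h,f)$ over $k$. The eigenspaces of $\operatorname{ad}h$ give the contact grading
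$$\mathfrak g=kf\oplus\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1\oplus ke,$$
with degrees $-2,\dots,2$ and dimensions $1,4,4,4,1$. We recall three standard facts about it (see for example [LM]).

* The bracket $\mathfrak g_1\times\mathfrak g_1\to ke$ is nondegenerate. The Heisenberg group $\exp\operatorname{ad}(\mathfrak g_1\oplus ke)$ acts simply transitively on the big cell $W\setminus\mathbb P(e^\perp)$.
* Over $\bar k$, the space $\mathfrak g_1$ is the representation of $[\mathfrak g_0,\mathfrak g_0]\cong\mathfrak{sl}_2$ on binary cubics, and its extreme weight vectors are long root vectors. So the perfect cubes form a twisted cubic $R\subset W\cap\mathbb P(\mathfrak g_1)$, defined over $k$.
* The space $e^\perp$ is the sum of the pieces of degree at least $-1$, so $(\operatorname{ad}e)^2$ kills it.

By homogeneity, the last fact gives
$$(\operatorname{ad}w)^2s=0\quad\text{whenever } [w]\in W \text{ and } \langle s,w\rangle=0. \tag{3}$$

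By the first fact, the big cell has coordinates $(v,t)\in\mathfrak g_1\times\mathbb A^1$, given by
$$y(v,t)=\exp(\operatorname{ad}(v+te))f=\exp(\operatorname{ad}v)f+t(h-v)-t^2e .$$
For $s\in e^\perp$ put
$$F_s(v)=\langle s,\exp(\operatorname{ad}v)f\rangle,\qquad L_s(v)=\langle s,h-v\rangle .$$
Then
$$\langle s,y(v,t)\rangle=F_s(v)+tL_s(v),\qquad \langle [s,e],y(v,t)\rangle=L_s(v). \tag{4}$$
The second formula is the $t$-derivative of the first. Since $\Lambda\subset e^\perp$, both equations of $X$ are linear in $t$. We now eliminate $t$.

### 3.3. A pencil of surfaces

By (2) and transversality at $[e]$, the map $\operatorname{ad}e$ is injective on $\Lambda$. In particular $e\notin\Lambda$, so $X$ meets the big cell. By (3), $\operatorname{ad}e$ kills $[\Lambda,e]$, so this two-dimensional space meets $\Lambda$ only in $0$. Hence $[\Lambda,e]$ cuts out a pencil of hyperplane sections of $X$.

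Choose a basis $a,b$ of $\Lambda$. By (4), the pencil is given by the nonconstant rational function $\lambda=-L_a/L_b$ on $X$. Put
$$K=k(\lambda),\qquad s=a+\lambda b,$$
$$\Pi=\{L_s=0\}\subset\mathfrak g_1\otimes K,\qquad A=\{F_s=0\}\subset\Pi .$$
The affine-linear function $L_s$ is nonconstant, because $L_a$ and $L_b$ are not both constant. So $\Pi$ is an affine $3$-space over $K$, with direction space $(\mathfrak g_1\otimes K)\cap s^\perp$.

**Lemma 2.** *$A$ is a geometrically integral surface over $K$ with function field $k(X)$.*

*Proof.* The generic member $S$ of the pencil is a hyperplane section of $X_K$. So it is geometrically integral, and its function field is $k(X)$. By (4), its equations in the big cell are
$$L_s=0,\qquad F_s=0,\qquad F_b+tL_b=0 .$$
Where $L_b\ne0$, forgetting $t$ therefore identifies a dense open subset of $S$ with $A\cap\{L_b\neq0\}$.

It remains to show that the hypersurface $A\subset\Pi$ has no component in $\{L_b=0\}$. Such a component would be the plane $B=\{L_a=L_b=0\}$, which is defined over $k$. If $F_a+\lambda F_b$ vanished on $B$, so would $F_a$ and $F_b$. The threefold $B\times\mathbb A^1$ would then lie in $X$, and $L_b$ would vanish identically on $X$. This is false. ∎

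The next lemma is the heart of the proof.

**Lemma 3.** *Let $[u]$ be a $\bar K$-point of $R\cap\mathbb P(s^\perp)$. Then $F_s|_\Pi$ has degree exactly one in the direction $u$.*

*Proof.* We work over $\bar K$. The Heisenberg group law gives
$$\exp(z\operatorname{ad}u)\,y(v,t)=y(v+zu,t')$$
for some $t'$. If $v\in\Pi$, then also $v+zu\in\Pi$. So (4) and (3) give
$$F_s(v+zu)=\big\langle\exp(-z\operatorname{ad}u)s,\ y(v,t)\big\rangle=F_s(v)+z\,\big\langle[s,u],\ y(v,t)\big\rangle .$$
Thus the degree is at most one.

Suppose the coefficient of $z$ vanishes identically. Then the linear form $[s,u]$ vanishes on $\Pi\times\mathbb A^1$. By (4), this is an open subset of the integral hyperplane section of $W$ defined by $[s,e]$. Hence $[s,u]=c[s,e]$ for some scalar $c$.

Choose $v\in\mathfrak g_1\otimes\bar K$ with $[v,u]=-ce$, and put $w=\exp(\operatorname{ad}v)u=u-ce$. Then $[w]\in W$ and $[s,w]=0$. By (2), the section $W\cap\mathbb P(s^\perp)$ is singular.

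But this section is the generic member of a pencil on $W$ with base locus $X$. It is smooth off $X$ by Bertini's theorem, and smooth along $X$ by transversality. This is a contradiction. ∎

### 3.4. Conclusion

By Lemma 2, it suffices to show that $A$ is rational over $K=k(\lambda)$. The scheme $Z=R_K\cap\mathbb P(s^\perp)$ is a plane section of a twisted cubic, so it has length three.

If $Z$ has a $K$-point, then by Lemma 3 the equation of $A$ has degree one in a coordinate defined over $K$. So $A$ is rational.

Otherwise $Z=\operatorname{Spec}E$ for a cubic field extension $E/K$. Represent this point by a vector $u\in\mathfrak g_1\otimes E$, with conjugates $u_1,u_2,u_3$. Three distinct points of a twisted cubic are linearly independent. So, for any $v_0\in\Pi(K)$, the map
$$z\longmapsto v_0+z_1u_1+z_2u_2+z_3u_3$$
identifies $E$ with $\Pi$ over $K$. By Lemma 3, the equation of $A$ takes the form (1).

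It remains to check the hypothesis of Lemma 1. Let $\xi$ be a $1$-cycle on $X$ of degree prime to $3$. Choose a birational morphism $\mu:X'\to X$ over $k$, with $X'$ smooth and projective, such that $\lambda$ defines a morphism $X'\to\mathbb P^1$. A general fibre $\Phi$ satisfies $\mu_*\Phi=H$, so
$$\mu^*\xi\cdot\Phi=\xi\cdot H\not\equiv0\pmod 3 .$$
Hence some integral curve on $X'$ has degree prime to $3$ over $\mathbb P^1$. Its generic point is a closed point of that degree on the generic fibre, which is a smooth surface birational to $A$.

By Lang–Nishimura, the projective closure of $A$ has a point over the same field. Lemma 1 shows that $A$ is rational over $K$. Hence $X$ is rational over $k$. ∎

## 4. A rational $X$ contains a conic: (a) ⇒ (b)

The variety $X$ and a birational map $\mathbb P^3\dashrightarrow X$ are defined over a finitely generated subfield of $k$, and it suffices to find a conic over that subfield. So we may assume $k\subset\mathbb C$. Let $J$ be the intermediate Jacobian of $X_{\mathbb C}$, and let $\mathcal C$ be its abelian surface of conics.

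### 4.1. The Clemens–Griffiths argument

We recall the argument of [CG, §3]. Let $\mu:Y\to X_{\mathbb C}$ be a birational morphism, where $Y$ is obtained from $\mathbb P^3$ or a smooth quadric by successively blowing up points and smooth connected curves $\Gamma_1,\dots,\Gamma_n$. Define
$$\varphi_i:\operatorname{CH}_1(X_{\mathbb C})\to\operatorname{Pic}(\Gamma_i)$$
as follows: pull back to $Y$, push forward to the blow-up of $\Gamma_i$, intersect with its exceptional divisor, and project to $\Gamma_i$.

The intermediate Jacobian of $Y$ is $\prod J(\Gamma_i)$, and $\mu^*$ embeds $J$ in it as a principally polarized factor. Jacobians of curves are indecomposable. The indecomposable factors of a principally polarized abelian variety are unique as subvarieties, since they are determined by the components of the theta divisor. Therefore:

> **(CG)** There is a set $I$ of centres of positive genus such that the $\varphi_i$ induce an isomorphism of principally polarized abelian varieties $J\cong\prod_{i\in I}J(\Gamma_i)$. For $i\notin I$, the induced map $J\to J(\Gamma_i)$ is zero.

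We apply this twice: first to the classical map (I), then to the given map over $k$.

**Lemma 4.** *The Abel–Jacobi map $\mathcal C\to J$ is an isomorphism, and $J$ is indecomposable as a principally polarized abelian surface.*

*Proof.* Obtain $Y$ from $\operatorname{Bl}_\Gamma Q$ by resolving the flop in (I), with centres lying over the flopped curves. Put $\Gamma_1=\Gamma$.

For $p\in\Gamma$, let $c_p$ be the fibre of $\operatorname{Bl}_\Gamma Q\to Q$ over $p$. The flopped curves are rational, so none of them dominates $\Gamma$, and a general $c_p$ misses them. We may thus view $c_p$ on $Y$ and on $\operatorname{Bl}_\ell X$.

The curve $c_p$ has anticanonical degree one and is contracted by the map to $Q$. That is,
$$(H-D)\cdot c_p=1,\qquad (H-2D)\cdot c_p=0 .$$
So $H\cdot c_p=2$ and $D\cdot c_p=1$. The image of $c_p$ in $X_{\mathbb C}$ is therefore a conic $q_p$. Its pull-back to $\operatorname{Bl}_\ell X$ is $c_p$ plus a fibre of $D\to\ell$.

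All fibres of $D\to\ell$ are rationally equivalent. So for general $p,p'$ we have $\mu^*(q_p-q_{p'})=c_p-c_{p'}$, and hence
$$\varphi_1(q_p-q_{p'})=p'-p .$$

Take some $q_{p'}$ as the origin of $\mathcal C$. The map $p\mapsto q_p$ induces a homomorphism $J(\Gamma)\to\mathcal C$, and we have just shown that the composite
$$J(\Gamma)\longrightarrow\mathcal C\longrightarrow J\xrightarrow{\ \varphi_1\ }J(\Gamma)$$
is $-1$. All these varieties are abelian surfaces, so all three maps are isomorphisms. By (CG), the last one respects the polarizations. ∎

### 4.2. The invariant conic

Resolve the given map $\mathbb P^3\dashrightarrow X$ by blow-ups with smooth centres **defined over $k$**. Let $\Gamma_1,\dots,\Gamma_n$ now be the one-dimensional components of these centres over $\mathbb C$.

By (CG) and Lemma 4, the set $I$ consists of a single index $i$, and $\Gamma_i$ has genus two. Moreover $\varphi_j$ is constant on conics for $j\ne i$, while
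$$\varphi_i:\mathcal C(\mathbb C)\longrightarrow\operatorname{Pic}^m(\Gamma_i)$$
is a bijection for some integer $m$.

A conic is numerically equivalent to $2\ell$, so $m=2d$ with $d=\deg\varphi_i(\ell)$. The canonical bundle $\omega$ of $\Gamma_i$ has degree two. Hence there is a unique conic $q$ with
$$\varphi_i(q)=\omega^{\otimes d}.$$

The maps $\varphi_j$ are defined algebraically, so $\operatorname{Aut}(\mathbb C/k)$ permutes the pairs $(\Gamma_j,\varphi_j)$. It preserves $\Gamma_i$, because $\varphi_i$ is the only one of these maps that is nonconstant on conics. It therefore preserves the class $\omega^{\otimes d}$, and so it fixes $q$.

The fixed field of $\operatorname{Aut}(\mathbb C/k)$ is $k$. Thus $q$ is a $k$-point of the Hilbert scheme, that is, a conic on $X$ defined over $k$. This completes the proof of the Theorem. ∎
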